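\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{corx}[thrmx]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{ques}[thrm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\edim}{ergdim}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\val}{val}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}

\title[The ergodic dimension of hyperbolic $4$-manifold groups]{Hyperbolic $4$-manifold groups of finite covolume have ergodic dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

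\begin{abstract}
The ergodic dimension of a countable group is the least dimension of a measurable field of contractible complexes over one of its free probability measure preserving actions. We prove that it equals $2$ for every lattice in $\Isom(\HH^4)$, and that it is at most $2$ for every discrete subgroup. This answers the four-dimensional case of a question of Gaboriau and No\^us on hyperbolic manifolds. The proof collapses all the $3$-cubes in the Davis complex of the ideal $24$-cell, in an order prescribed by a dyadic odometer. As applications, we compute the ergodic dimension of all lattices in $\Isom(\HH^4)^m$, and we exhibit a hyperbolic $4$-manifold group whose profinite action has geometric dimension $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, probability spaces are standard, and ``p.m.p.'' stands for probability measure preserving.

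\subsection{Motivation}
The geometric dimension of a countable group $\Lambda$ is the least dimension of a contractible complex on which $\Lambda$ acts freely. Gaboriau \cite{Gab02} introduced a measured version, in which the complex may depend equivariantly on a point of a free p.m.p.\ $\Lambda$-space. The resulting number is the \emph{ergodic dimension} $\edim(\Lambda)$; see Definition \ref{def erg}. It is an invariant of measure equivalence. In particular, it takes the same value on all lattices of a given Lie group.

Randomness can lower the dimension considerably. By the Ornstein--Weiss theorem \cite{OW80}, every infinite amenable group has ergodic dimension $1$. More generally, an infinite group has ergodic dimension $1$ exactly when it is treeable. The basic obstruction comes from $\ell^2$-Betti numbers:
\begin{equation}\label{eq lower}
\beta^{(2)}_k(\Lambda)\neq 0\quad\Longrightarrow\quad \edim(\Lambda)\geq k.
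\end{equation}
An upper bound for the ergodic dimension is therefore a homotopical strengthening of an $\ell^2$-vanishing theorem.

For a closed aspherical manifold, the Singer conjecture predicts that the $\ell^2$-Betti numbers vanish outside the middle degree. For hyperbolic manifolds this is a theorem of Dodziuk \cite{Dod79}, and the middle $\ell^2$-Betti number is positive in even dimensions. One would like to know whether this vanishing is explained by a contractible complex of half the dimension.

\subsection{The question}
Gaboriau and No\^us \cite{GN21} ask for the ergodic dimension of the fundamental groups of closed aspherical manifolds, and of hyperbolic manifolds in particular. For the latter, the question takes the following form.

\begin{ques}\label{main ques}
Let $M$ be a closed hyperbolic manifold of dimension $d$. Is $\edim(\pi_1(M))=\lceil d/2\rceil$?
\end{ques}

The answer is positive for $d=2$ and $d=3$. We treat the next case, $d=4$.

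\subsection{Previous works}
The following results are the closest to ours.
\begin{enumerate}
\item A torsion-free non-uniform lattice in $\Isom(\HH^d)$ has geometric dimension $d-1$. By measure equivalence invariance \cite{Gab02}, all lattices have ergodic dimension at most $d-1$. This is sharp for $d=2,3$. For $d=4$, together with \eqref{eq lower}, it gives
\[
2\leq \edim(\pi_1(M))\leq 3.
\]
We know of no better bounds in the literature.
\item Conley, Gaboriau, Marks and Tucker-Drob \cite{CGMT21} proved the upper bound $d-1$ for every compact aspherical manifold of dimension $d\geq 2$, and for every free p.m.p.\ action. They remove the top-dimensional cells with the help of a one-ended spanning forest. Gaboriau and No\^us \cite{GN21} obtained lower bounds beyond \eqref{eq lower}; for instance, $\edim(F_2\times F_2\times\Z)=3$.
\item Jankiewicz, Norin and Wise \cite{JNW21} used colourings and states of a graph to apply Bestvina--Brady Morse theory \cite{BB97} to right-angled Coxeter groups, including the group of the $24$-cell. With this method, Battista and Martelli \cite{BM22} constructed hyperbolic $4$-manifolds carrying a circle-valued Morse function whose critical points all have index $2$.
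\item Davis and Okun \cite{DO01} proved the Singer conjecture for right-angled Coxeter groups in dimension $4$, by deducing it from a statement about the three-dimensional walls. The hypothesis of our Theorem \ref{thm criterion} is likewise a condition on the walls.
\end{enumerate}

\subsection{Main results}

\begin{thrmx}\label{thm main}
Every discrete subgroup of $\Isom(\HH^4)$ has ergodic dimension at most $2$, and every lattice has ergodic dimension exactly $2$. In particular, Question \ref{main ques} has a positive answer for $d=4$.
\end{thrmx}

We deduce this from a criterion for right-angled Coxeter groups. Write $[r]=\{1,\dots,r\}$. Let $L$ be a finite flag complex with vertex set $V$. A \emph{signed colouring} of $L$ is a pair of maps
\[
c:V\to[r],\qquad s:V\to\{\pm1\}
\]
such that adjacent vertices have different colours. For $\eta\in\{-1,0,1\}^r$, let $L_\eta$ be the full subcomplex of $L$ on the set $\{v: s(v)=\eta_{c(v)}\}$. Thus $L_\eta$ retains at most one sign in each colour.

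\begin{defn}\label{def thin}
Let $k\geq2$. A signed colouring is \emph{$k$-thin} if, for every $\eta$ and every vertex $v$ of $L_\eta$, the link $\Lk(v,L_\eta)$ is empty or collapses onto a complex of dimension at most $k-2$.
\end{defn}

Let $\Z_2$ be the ring of dyadic integers. We equip $Z=(\Z_2\setminus\Z)^r$ with the Haar probability measure of $\Z_2^r$, in which it is conull. The group $\Z^r$ acts on $Z$ by translations.

\begin{thrmx}\label{thm criterion}
Suppose that $L$ has a $k$-thin signed colouring with $r$ colours. Let $W$ be the associated right-angled Coxeter group and $\Sigma$ its Davis complex. Then there are a finite index subgroup $\Gamma\leq W$, a homomorphism $h:\Gamma\to\Z^r$, and a Borel family $(Y_z)_{z\in Z}$ of contractible subcomplexes of $\Sigma$ such that
\[
\Sigma^{(k-1)}\subset Y_z\subset\Sigma^{(k)},\qquad \gamma Y_z=Y_{z-h(\gamma)}\quad(\gamma\in\Gamma).
\]
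Consequently $\edim(W)\leq k$.
\end{thrmx}

Here is the idea. A signed colouring gives a height function $W\to\Z^r$, and one can try to collapse each cube from its top vertex. Each collapse pushes part of the complex into lower cubes, and in general this process never ends. We stop it by ranking the $r$ coordinate directions at each vertex by the dyadic valuations of the coordinates. Thinness allows us to pair each cube with a face or coface having the same highest-ranked direction. Every resulting sequence of collapses is then confined to a dyadic box.

\begin{rmk}
A map onto $\Z$ with two-dimensional kernel does not by itself give ergodic dimension $2$, as the group $F_2\times F_2\times\Z$ shows. This is why we use all the coordinates of the height function, and why Definition \ref{def thin} concerns vertex links inside the descending links.
\end{rmk}

The first application concerns products. It includes irreducible lattices, such as the group of points over $\Z[\sqrt2]$ of the special orthogonal group of $x_1^2+x_2^2+x_3^2+x_4^2-x_5^2$.

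\begin{corx}\label{cor product}
For $m\geq1$, every lattice in $\Isom(\HH^4)^m$ has ergodic dimension $2m$.
\end{corx}

The second shows that the minimum can be attained by a profinite action.

\begin{corx}\label{cor profinite}
There is a torsion-free lattice $\Gamma\leq\Isom(\HH^4)$ whose translation action on its profinite completion has geometric dimension $2$.
\end{corx}

We do not address Question \ref{main ques} for $d\geq5$. Nor do we claim that all free p.m.p.\ actions of a lattice in $\Isom(\HH^4)$ have geometric dimension $2$.

Section \ref{sec pre} collects the definitions and two general lemmas. In Section \ref{sec proof} we prove Theorem \ref{thm criterion}, verify its hypothesis for the ideal $24$-cell, and deduce Theorem \ref{thm main}. The corollaries are proved in Section \ref{sec appl}.

\section{Preliminaries}\label{sec pre}

\subsection{Ergodic dimension}
The following is the definition of \cite[D\'efinitions 2.6, 3.18 and 6.4]{Gab02}, written for the orbit relation of a free action.

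\begin{defn}\label{def erg}
Let a countable group $\Lambda$ act freely and p.m.p.\ on $X$. A \emph{field of complexes} over $X$ consists of:
\begin{itemize}
\item a standard Borel $\Lambda$-space $E$ admitting a Borel fundamental domain;
\item an equivariant Borel map $E\to X$ with countable fibres $E_x$;
\item simplicial complexes $K_x$ with vertex sets $E_x$, such that $K_{\lambda x}=\lambda K_x$ and such that, for each $j$, the tuples spanning a $j$-simplex form a Borel subset of $E^{j+1}$.
\end{itemize}
The \emph{geometric dimension} of the action is the least $k$ for which there is a field with $K_x$ contractible and of dimension at most $k$ for almost every $x$. The \emph{ergodic dimension} of $\Lambda$ is the least geometric dimension of a free p.m.p.\ action of $\Lambda$.
\end{defn}

We use two results of Gaboriau \cite[Corollaires 3.16, 3.17 and 0.2]{Gab02}.

\begin{thrm}\label{thm gab}
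\leavevmode
\begin{enumerate}
\item If $\beta_k^{(2)}(\Lambda)\neq0$, then every free p.m.p.\ action of $\Lambda$ has geometric dimension at least $k$.
\item The $\ell^2$-Betti numbers of the lattices in a locally compact second countable group are proportional to their covolumes.
\end{enumerate}
\end{thrm}

The next lemma is the usual induction of actions. A family of complexes on a fixed countable vertex set is called Borel if the presence of any given cell is a Borel condition on the parameter.

\begin{lem}\label{lem induce}
Let $W$ be a lattice in a locally compact second countable group $G$. Let $\Gamma\leq W$ have finite index, and let $Z$ be a p.m.p.\ $\Gamma$-space, not necessarily free. Suppose that $(K_z)_{z\in Z}$ is a Borel family of contractible simplicial complexes of dimension at most $k$, with vertex set $W$ and with $K_{\gamma z}=\gamma K_z$. Then $\edim(\Lambda)\leq k$ for every discrete subgroup $\Lambda\leq G$.
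\end{lem}

\begin{proof}
Let $\Omega$ be the quotient of $G\times Z$ by the action $\gamma(g,z)=(g\gamma^{-1},\gamma z)$. Since $\Gamma$ is a lattice, the product measure descends to a finite measure on $\Omega$, invariant under the left action of $G$. We normalize it. To the class $[g,z]\in\Omega$ we attach the complex $gK_z$, with vertex set $gW\subset G$. This is well defined, because $g\gamma^{-1}K_{\gamma z}=gK_z$, and it is Borel and $G$-equivariant.

Let $B\subset[0,1]^\Lambda$ be the conull set of injective functions, with the shift action. The diagonal action of $\Lambda$ on $X=\Omega\times B$ is free and p.m.p. Put
\[
E=\{([g,z],b,y)\in X\times G:\ y\in gW\},
\]
and place the complex $gK_z$ on the fibre over $([g,z],b)$. If $F\subset G$ is a Borel fundamental domain for the left action of the discrete group $\Lambda$, then $E\cap(X\times F)$ is a Borel fundamental domain in $E$. We have obtained a field of contractible complexes of dimension at most $k$.
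\end{proof}

\subsection{Infinite collapses}
We need an elementary case of the collapsing schemes of Brown \cite{Bro92}, or of Forman's discrete Morse theory \cite{For98}. Let $K$ be a finite-dimensional simplicial or cube complex. A \emph{matching} on $K$ is a collection of pairs $(\sigma,\tau)$ of nonempty cells, where $\sigma$ is a facet of $\tau$, such that no cell lies in two pairs. For two pairs we write
\[
(\sigma,\tau)\to(\sigma',\tau')\quad\text{if $\sigma'$ is a facet of $\tau$ and $\sigma'\neq\sigma$.}
\]

\begin{defn}\label{def red}
Let $k\geq0$. A matching is a \emph{$k$-reduction} if:
\begin{enumerate}
\item[(a)] every cell of dimension greater than $k$ lies in a pair, and $\dim\tau>k$ for every pair $(\sigma,\tau)$;
\item[(b)] there is no infinite sequence $(\sigma_0,\tau_0)\to(\sigma_1,\tau_1)\to\cdots$, with or without repetitions.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem collapse}
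\leavevmode
\begin{enumerate}
\item A finite complex which collapses onto a complex of dimension at most $k$ has a $k$-reduction.
\item The unmatched cells of a $k$-reduction of $K$ form a subcomplex $Y$ with $K^{(k-1)}\subset Y\subset K^{(k)}$, and the inclusion $Y\subset K$ is a homotopy equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(1) From a sequence of elementary collapses, keep the pairs $(\sigma,\tau)$ with $\dim\tau>k$. They satisfy (a). If $(\sigma,\tau)\to(\sigma',\tau')$, then $\tau$ must be removed before $\sigma'$ becomes a free face of $\tau'$. This gives (b).

(2) For $d\geq k$, let $K_d$ be the $d$-skeleton with those open $d$-cells removed which are first entries of pairs. This is a subcomplex containing $K^{(d-1)}$. By (a), we have $K_k=Y$, and the cells of $K_{d+1}\setminus K_d$ are exactly the entries of the pairs with $\dim\sigma=d$. Since $K_d=K$ for large $d$, it suffices to show that $K_d\subset K_{d+1}$ is a homotopy equivalence.

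Only finitely many arrows leave each pair. By (b) and K\H{o}nig's lemma, the sequences of arrows starting at a given pair have bounded length. Call the maximal length the \emph{rank} of the pair. Let $A_t$ be the union of $K_d$ with the entries of the pairs of rank less than $t$ having $\dim\sigma=d$.

Let $(\sigma,\tau)$ have rank $t$ and $\dim\sigma=d$. Then $\sigma$ is not in $A_t$. Every other facet of $\tau$ is in $A_t$, since it lies in $K_d$ or is the first entry of a pair of smaller rank. By induction, each $A_t$ is a subcomplex, and $A_{t+1}$ is obtained from it by attaching cells $\tau$ along all their facets but one. The newly added cells are distinct for distinct pairs. Hence $A_{t+1}$ deformation retracts onto $A_t$.

Every compact subset of $K_{d+1}$ lies in some $A_t$. Thus $K_d\subset K_{d+1}$ is a weak homotopy equivalence, and Whitehead's theorem applies.
\end{proof}

\subsection{The Davis complex}
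Let $L$ be a finite flag complex with vertex set $V$. Its right-angled Coxeter group is
\[
W=\langle\, r_v\ (v\in V)\mid r_v^2=1,\ r_ur_v=r_vr_u\text{ if $u,v$ are adjacent}\,\rangle.
\]
For a simplex $T$ of $L$, possibly empty, the elements $r_v$ with $v\in T$ generate a subgroup $W_T\cong(\Z/2\Z)^{T}$. The Davis complex $\Sigma$ is the cube complex with vertex set $W$ which has one cube of dimension $|T|$ for each coset $wW_T$. The face relation is inclusion of cosets, and two cubes which meet do so in a common face. The group $W$ acts by left multiplication, and $\Sigma$ is contractible \cite{Dav08}.

\section{Proof of the main result}\label{sec proof}

\subsection{The height function}\label{sec height}
Fix a signed colouring $(c,s)$ of $L$, and let $e_1,\dots,e_r$ be the standard basis of $\Z^r$. We use a vector-valued form of the height functions of \cite{JNW21}.

Let $r_v$ act on $\Z^r$ by the reflection which replaces the coordinate $x_{c(v)}$ with $s(v)-x_{c(v)}$. Reflections in different coordinates commute, so this defines an affine action of $W$. Write it as
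\[
w\cdot x=\epsilon(w)x+h(w),\qquad \epsilon(w)\in\{\pm1\}^r,\quad h(w)\in\Z^r,
\]
where $\epsilon(w)$ acts coordinatewise. Then $\epsilon$ is a homomorphism and $h(ww')=h(w)+\epsilon(w)h(w')$. In particular,
\begin{equation}\label{eq edge}
h(wr_v)=h(w)+\epsilon_{c(v)}(w)\,s(v)\,e_{c(v)}.
\end{equation}
The subgroup $\Gamma=\ker\epsilon$ has finite index, and
\begin{equation}\label{eq equiv}
\epsilon(\gamma w)=\epsilon(w),\qquad h(\gamma w)=h(\gamma)+h(w)\qquad(\gamma\in\Gamma,\ w\in W).
\end{equation}
So $h$ restricts to a homomorphism on $\Gamma$.

The vertices of a simplex $T$ have distinct colours, and multiplication by $r_v$ changes only the coordinate $c(v)$ of $\epsilon$. It follows from \eqref{eq edge} that $h$ maps $wW_T$ bijectively onto the vertex set of a unit coordinate cube, with directions $c(T)$. Each cube of $\Sigma$ therefore has a unique \emph{top} vertex, where all coordinates of $h$ are maximal. Again by \eqref{eq edge}, the vertex $w$ is the top of $wW_T$ exactly when $T$ is a simplex of $L_{-\epsilon(w)}$. In that case we denote the cube by $[w,T]$.

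The facets of $[w,T]$ are the cubes
\begin{equation}\label{eq facets}
[w,T\setminus\{u\}]\quad\text{and}\quad[wr_u,T\setminus\{u\}]\qquad(u\in T),
\end{equation}
and for the second kind we have $h(wr_u)=h(w)-e_{c(u)}$.

We record two consequences. First, $\Gamma$ acts freely on $\Sigma$, since an element of $\Gamma$ preserving a cube fixes its top vertex. Second, $\Sigma$ has a $\Gamma$-invariant triangulation with vertex set $W$. Its simplices are the sets of vertices which lie in a common cube and whose heights are totally ordered coordinatewise. On each cube this is the standard triangulation, and it is compatible with passage to faces. For a subcomplex $Y\subset\Sigma$, we write $Y^\triangle$ for the induced triangulation of $Y$.

\subsection{The dyadic matching}\label{sec dyadic}
Assume now that $(c,s)$ is $k$-thin. By Lemma \ref{lem collapse}(1), we may fix a $(k-2)$-reduction $M_{\eta,v}$ of each of the finitely many links $\Lk(v,L_\eta)$. For an empty link we take the empty matching.

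Let $z\in Z$, and let $\val$ be the dyadic valuation. For $w\in W$ and $i\in[r]$, put
\[
\nu_i(w)=\val(h_i(w)+z_i).
\]
This is a nonnegative integer, since $z_i\notin\Z$. At the vertex $w$, order the colours by
\[
i\preceq_w j\iff (\nu_i(w),i)\leq(\nu_j(w),j)\ \text{lexicographically}.
\]
The \emph{leader} of a cube $[w,T]$ of positive dimension is the element of $T$ whose colour is greatest for $\preceq_w$.

For a vertex $v$ of $L_{-\epsilon(w)}$, define $\eta=\eta(w,v)$ by
\[
\eta_i=\begin{cases}-\epsilon_i(w)&\text{if } i\preceq_w c(v),\\ 0&\text{otherwise.}\end{cases}
\]
The cubes of dimension at least $2$ with top $w$ and leader $v$ are exactly the cubes $[w,\{v\}\cup S]$, where $S$ is a nonempty simplex of $\Lk(v,L_\eta)$. Let $M_z$ consist of the pairs
\[
\big([w,\{v\}\cup S],\ [w,\{v\}\cup S']\big),\qquad (S,S')\in M_{\eta(w,v),v},
\]
for all $w$ and $v$. A cube determines its top and its leader, so $M_z$ is a matching on $\Sigma$.

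\begin{prop}\label{prop finite}
For every $z\in Z$, the matching $M_z$ is a $k$-reduction of $\Sigma$.
\end{prop}

\begin{proof}
The cube $[w,\{v\}\cup S]$ has dimension $\dim S+2$. Hence condition (a) of Definition \ref{def red} follows from the same condition for the matchings $M_{\eta,v}$.

To prove (b), define the \emph{level} of a cube of positive dimension by
\[
\ell([w,T])=\max_{u\in T}\nu_{c(u)}(w).
\]
The maximum is attained at the leader. The two entries of a pair have the same top and the same leader, hence the same level. Moreover, passing to a facet of positive dimension cannot increase the level. This is clear for the first kind of facet in \eqref{eq facets}. For the second kind, the height of the top changes only in the coordinate $c(u)$, and this colour does not occur in $T\setminus\{u\}$.

Suppose that $(\sigma_0,\tau_0)\to(\sigma_1,\tau_1)\to\cdots$ is an infinite sequence in $M_z$. Write $\tau_t=[w_t,T_t]$ and $N=\ell(\tau_0)$. By the preceding paragraph,
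\[
\ell(\tau_t)\leq N\qquad\text{for all }t.
\]

\emph{Step 1: the top is eventually constant.} The cube $\sigma_{t+1}$ is a facet of $\tau_t$ with top $w_{t+1}$. If $w_{t+1}\neq w_t$, then \eqref{eq facets} gives $h(w_{t+1})=h(w_t)-e_i$ for some $i\in c(T_t)$. For this colour,
\[
\val(h_i(w_t)+z_i)\leq\ell(\tau_t)\leq N.
\]
Thus the dyadic integer $h_i(w_t)+z_i$ changes only by subtraction of $1$, and only when it is not divisible by $2^{N+1}$. This can happen at most $2^{N+1}-1$ times for each $i$. After discarding finitely many terms, we may assume that $w_t=w$ for all $t$.

\emph{Step 2: the leader is eventually constant.} Now $\sigma_{t+1}=[w,T_t\setminus\{u\}]$ for some $u\in T_t$. If $u$ is not the leader of $\tau_t$, the leader is unchanged. If it is, the colour of the leader decreases strictly in the fixed order $\preceq_w$. The latter happens at most $r-1$ times. After discarding finitely many more terms, we may assume that all the pairs have the same leader $v$.

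Removing $v$ from the simplices which label these cubes, we obtain an infinite sequence of arrows in $M_{\eta(w,v),v}$. This contradicts the choice of that matching.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm criterion}]
Let $Y_z$ be the union of the cubes not matched by $M_z$. By Proposition \ref{prop finite} and Lemma \ref{lem collapse}(2), it lies between $\Sigma^{(k-1)}$ and $\Sigma^{(k)}$ and is homotopy equivalent to $\Sigma$. Hence it is contractible.

Whether $[w,T]$ belongs to $Y_z$ depends only on $T$, on $\epsilon(w)$, and on the valuations of the coordinates of $h(w)+z$. This is a Borel condition on $z$. By \eqref{eq equiv}, these data are unchanged when $(w,z)$ is replaced with $(\gamma w,z-h(\gamma))$. Therefore $\gamma Y_z=Y_{z-h(\gamma)}$.

Finally, let $\Gamma$ act on $Z$ by $\gamma z=z-h(\gamma)$. Lemma \ref{lem induce}, applied to $K_z=Y_z^\triangle$ with $G=\Lambda=W$, gives $\edim(W)\leq k$.
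\end{proof}

\subsection{The ideal 24-cell}\label{sec 24}
Identify $\R^4$ with the quaternions, with inner product $\langle u,v\rangle=\operatorname{Re}(\bar uv)$. Let
\[
Q=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\},\qquad
V=Q\cup\{\tfrac12(\pm1\pm\mathbf i\pm\mathbf j\pm\mathbf k)\}.
\]
Then $V$ is the group of the $24$ Hurwitz units, and $Q$ is a normal subgroup of index $3$. Let $L$ be the flag complex on $V$ in which $u$ and $v$ are adjacent when $\langle u,v\rangle=\frac12$.

The associated group $W$ is the reflection group of the ideal right-angled $24$-cell. Indeed, in the Klein model the inequalities $\langle x,v\rangle\leq1/\sqrt2$, for $v\in V$, define a regular $24$-cell with its vertices on the unit sphere. It has finite hyperbolic volume. Its facets have unit normals $(\sqrt2\,v,1)\in\R^{4,1}$, and the Lorentzian product of two distinct normals is
\[
2\langle u,v\rangle-1\in\{0,-1,-2,-3\}.
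\]
So two bounding hyperplanes are orthogonal if $u,v$ are adjacent, and are disjoint in $\HH^4$ otherwise. The reflections in them generate a lattice in $\Isom(\HH^4)$ with the presentation of $W$; see \cite{Vin85}.

Put $\omega=\frac12(-1+\mathbf i+\mathbf j+\mathbf k)$, an element of order $3$, and put $(q_1,q_2,q_3)=(\mathbf i,\mathbf j,\mathbf k)$. Indices are read modulo $3$, so that $q_aq_{a+1}=q_{a+2}$. For $a\in[3]$ and $v\in\omega^aQ$, define
\[
c(v)=a,\qquad s(v)=\begin{cases}+1&\text{if }v\in\omega^a\langle q_a\rangle,\\-1&\text{otherwise.}\end{cases}
\]
The vertices with colour $a$ and a given sign form a left coset $\{\pm u,\pm uq_a\}$ of $\langle q_a\rangle$.

Since $\langle u,v\rangle=\operatorname{Re}(u^{-1}v)$, this number is $0$ or $\pm1$ when $u,v$ have the same colour, and is $\pm\frac12$ otherwise. Hence $(c,s)$ is a signed colouring. Moreover, if $c(u)\neq c(v)$, then $v$ is adjacent to exactly one of $u$ and $-u$.

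The three-colouring of the $24$-cell, and symmetric choices of signs of this kind, appear in \cite{JNW21,BM22}; we claim no novelty for them. The property we need is the following.

\begin{prop}\label{prop 24}
Every link $\Lk(v,L_\eta)$ is a forest, possibly empty. Hence $(c,s)$ is $2$-thin.
\end{prop}

\begin{proof}
Let $a$ and $a+1$ be the two colours different from $c(v)$. The link is a bipartite graph on vertices of these colours. In each colour, $L_\eta$ contains at most two antipodal pairs, and $v$ is adjacent to one member of each pair. So the link has at most two vertices of each colour.

Suppose that it contains a cycle. It is then the complete bipartite graph on vertices $u,uq$ of colour $a$ and $u',u'q'$ of colour $a+1$, where
\[
q=\alpha q_a,\qquad q'=\beta q_{a+1},\qquad \alpha,\beta\in\{\pm1\}.
\]
The vectors $u+uq$ and $u'+u'q'$ both have squared norm $2$. Their inner product is a sum of four terms equal to $\frac12$, so it is also $2$. Hence $u(1+q)=u'(1+q')$, and
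\[
u^{-1}u'=\tfrac12(1+q)(1-q')=\tfrac12\big(1+\alpha q_a-\beta q_{a+1}-\alpha\beta\,q_{a+2}\big).
\]
The product of the four real coordinates of this quaternion is positive.

On the other hand, $u\in\omega^aQ$ and $u'\in\omega^{a+1}Q$, so $u^{-1}u'\in\omega Q$. Right multiplication by $\mathbf i$ or $\mathbf j$ permutes the four coordinates and changes two signs. It therefore preserves their product. This product is negative for $\omega$, and so it is negative on all of $\omega Q$. This is a contradiction.

A finite forest collapses onto a set of vertices, which proves the last assertion.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $W\leq\Isom(\HH^4)$ be the lattice of Section \ref{sec 24}. By Proposition \ref{prop 24}, Theorem \ref{thm criterion} applies with $k=2$ and $r=3$. The complexes $Y_z^\triangle$ satisfy the hypotheses of Lemma \ref{lem induce} with $G=\Isom(\HH^4)$. Hence every discrete subgroup of $\Isom(\HH^4)$ has ergodic dimension at most $2$.

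The lower bound for lattices is known, and can be recovered as follows. The complex $L$ has $24$ vertices, $96$ edges and $96$ triangles. The subgroup $\Gamma$ has index $8$ and acts freely on the contractible complex $\Sigma$, so
\[
\chi(\Gamma\backslash\Sigma)=8\Big(1-\frac{24}2+\frac{96}4-\frac{96}8\Big)=8.
\]
Since $\Gamma$ is infinite, the $\ell^2$-Euler--Poincar\'e formula \cite{Luc02} gives
\begin{equation}\label{eq betti}
\beta_2^{(2)}(\Gamma)=8+\beta_1^{(2)}(\Gamma)+\beta_3^{(2)}(\Gamma)>0.
\end{equation}
By Theorem \ref{thm gab}, every lattice in $\Isom(\HH^4)$ has nonzero second $\ell^2$-Betti number, and so has ergodic dimension at least $2$.
\end{proof}

\section{Applications}\label{sec appl}

In this section $L$, $W$, $\Gamma$, $h$ and $(Y_z)_{z\in Z}$ are the objects attached to the ideal $24$-cell.

\subsection{Lattices in products}

\begin{proof}[Proof of Corollary \ref{cor product}]
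The group $W^m$ is a lattice in $\Isom(\HH^4)^m$. It is the right-angled Coxeter group of the join of $m$ copies of $L$, and its Davis complex is $\Sigma^m$. Give the copies of $L$ disjoint sets of colours. The construction of Section \ref{sec height} then produces the subgroup $\Gamma^m$ and a $\Gamma^m$-invariant triangulation of $\Sigma^m$.

For $(z_1,\dots,z_m)\in Z^m$, the complex
\[
(Y_{z_1}\times\dots\times Y_{z_m})^\triangle
\]
is contractible, has vertex set $W^m$, and has dimension at most $2m$. These complexes form a Borel $\Gamma^m$-equivariant family. By Lemma \ref{lem induce}, every discrete subgroup of $\Isom(\HH^4)^m$ has ergodic dimension at most $2m$.

The K\"unneth formula \cite{Luc02} and \eqref{eq betti} give $\beta^{(2)}_{2m}(\Gamma^m)\geq\beta_2^{(2)}(\Gamma)^m>0$. Theorem \ref{thm gab} now gives the reverse inequality for every lattice.
\end{proof}

\subsection{A profinite action of dimension two}

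\begin{proof}[Proof of Corollary \ref{cor profinite}]
The lattice $\Gamma$ acts freely on a finite-dimensional contractible complex, so it is torsion-free. It is finitely generated and linear, hence residually finite. Its translation action on its profinite completion $\widehat\Gamma$, with the Haar measure, is therefore free.

The homomorphism $h$ extends to a continuous homomorphism $\widehat h:\widehat\Gamma\to\Z_2^3$. If $u,v$ have colour $a$, with $s(u)=1$ and $s(v)=-1$, then $r_ur_v\in\Gamma$ and $h(r_ur_v)=2e_a$. So the image of $\widehat h$ is an open subgroup, and $-\widehat h(x)\in Z$ for almost every $x\in\widehat\Gamma$. For such $x$, put
\[
K_x=Y^\triangle_{-\widehat h(x)}.
\]
By Theorem \ref{thm criterion}, the complex $K_x$ is contractible of dimension at most $2$, and $K_{\gamma x}=\gamma K_x$. The space of vertices $\widehat\Gamma\times W$ has the fundamental domain $\widehat\Gamma\times F$, where $F$ is a set of representatives for $\Gamma\backslash W$. Thus the action has geometric dimension at most $2$. Equality follows from \eqref{eq betti} and Theorem \ref{thm gab}(1).
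\end{proof}

\end{document}
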